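\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

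\begin{document}

\title{Optimal Berry--Esseen Bounds and Large Deviations\\ in Many-Body Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ bosons evolving from a product state in the mean-field regime, with an interaction that may have a Coulomb singularity. We prove that a one-particle observable satisfies a central limit theorem on the scale $\sqrt N$ exactly when its variance in the Hartree state is finite, and we establish a Berry--Esseen bound with the optimal rate $N^{-1/2}$. For unbounded observables the bound contains a contribution of the excitations, which cannot be omitted. For a large class of bounded observables we also show that, at every time, the moment generating function has no zeros in a disc independent of $N$. This yields Cram\'er's asymptotics for the tails, and the existence and analyticity of the large deviation rate function near the mean. The rate function is determined by a boundary value problem for a complex Hartree system.
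\end{abstract}

\section{Introduction}

The state of $N\ge2$ bosons in $\bR^3$ is a unit vector in $L^2_s(\bR^{3N})$, the space of permutation symmetric wave functions. In the mean-field regime it evolves with the Hamiltonian
\[ H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j). \]
Throughout the paper $V$ is real and even, and satisfies
\begin{equation}\label{eq:V} V^2\le D(1-\Delta) \end{equation}
for some $D>0$. The Coulomb potentials $\pm|x|^{-1}$ are admissible. We study $\psi_{N,t}=e^{-iH_Nt}\ph^{\otimes N}$, where $\|\ph\|=1$. For large $N$, the reduced densities of $\psi_{N,t}$ are close to those of $\ph_t^{\otimes N}$ \cite{Sp,EY,RS,KP,CLS}, where
\begin{equation}\label{eq:hartree} i\partial_t\ph_t=-\Delta\ph_t+(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph . \end{equation}
If $\ph\in H^1(\bR^3)$, the solution of this Hartree equation is global and bounded in $H^1$.

Let $O$ be a self-adjoint operator on $L^2(\bR^3)$ and let $O^{(j)}$ denote its action on the $j$-th particle. The operators $O^{(j)}$ commute, so every $N$-particle state $\psi$ gives them a joint law $\PP_\psi$. If $\ph_t\in\cD(O)$, we put
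\[ O_c=O-\langle\ph_t,O\ph_t\rangle,\qquad \cO_t=\frac1{\sqrt N}\sum_{j=1}^NO_c^{(j)} . \]
The summands are independent at $t=0$, but the interaction correlates them at later times. Ben Arous, Kirkpatrick and Schlein proved that the fluctuations are nevertheless Gaussian.

\begin{theorem}[Theorem 3.1 in \cite{BKS}]\label{thm:BKS}
Let $\ph\in H^2(\bR^3)$ and let $O$ be bounded, with $\|\nabla O(1-\Delta)^{-1/2}\|<\infty$. Under $\PP_{\psi_{N,t}}$, the variable $\cO_t$ converges in distribution to a centered Gaussian with the variance $\sigma_t^2$ defined after \eqref{eq:var} below.
\end{theorem}

A rate of convergence was first obtained by Buchholz, Saffirio and Schlein \cite{BSS}, for observables that are bounded on $H^2$. It is $N^{-1/2}$ for smooth test functions, but only $N^{-1/12}$ for probabilities of intervals and $N^{-1/18}$ for the distribution function. Bhattarai \cite{Bh} recently obtained $N^{-1/17}$ for the distribution function away from the origin, uniformly on bounded time intervals. For ground states, the Edgeworth expansion of Bo{\ss}mann and Petrat \cite{BP} gives $N^{-\gamma}$ for intervals, for every $\gamma<1/6$. Central limit theorems also hold in more singular scaling regimes \cite{R,COS}. All these results concern bounded observables.

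Large deviations were studied by Kirkpatrick, Rademacher and Schlein \cite{KRS} and by Rademacher and Seiringer \cite{RaS}. For $\ph\in H^4$, $O$ bounded on $H^2$ and small $a>0$, it is shown in \cite{RaS} that the upper and lower limits of $N^{-1}\log\PP_{\psi_{N,t}}(\cO_t>a\sqrt N)$ agree with $-a^2/(2\sigma_t^2)$ up to errors of order $a^{5/2}$. The existence of the limit was left open.

We strengthen Theorem \ref{thm:BKS} in three respects, assuming only $\ph\in H^1$. First, we determine the observables for which it holds: the condition $\ph_t\in\cD(O)$ is necessary and sufficient. Second, we obtain the optimal rate $N^{-1/2}$ for the distribution function. It holds for all bounded observables, and for unbounded ones under moment conditions. Third, we determine $\PP_{\psi_{N,t}}(\cO_t>x)$ with a relative error of order $(1+x)/\sqrt N$, for $x$ up to a small multiple of $\sqrt N$. In particular, the limit considered in \cite{RaS} exists for small $a$.

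The first two results combine the coherent state method of \cite{He,GV,RS,CLS} with Stein's method, in the concentration inequality form described in \cite{CGS}. The new point is that $\psi_{N,t}$ nearly saturates an uncertainty relation, which supplies the integration by parts formula needed in Stein's method. The third result rests on an estimate of $\psi_{N,t}$ in a weighted norm that follows a complex solution of the Hartree equation. Along the real solution this estimate reduces to an exponential moment bound for the number of excitations, proved by Ginzburg, Rademacher and De Palma \cite{GRD}. Its proof uses the counting technique of \cite{KP}. Computing counting statistics from forward and backward trajectories is a familiar idea in the Keldysh formalism; see \cite{Ka}.

Unless stated otherwise, $C,K,c>0$ depend only on $V$ and $\|\ph\|_{H^1}$, and $M$ denotes a quantity of the form $Ce^{K|t|}$. All of them may change from line to line. In the proofs we take $t\ge0$; negative times follow by complex conjugation.

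\section{Fock space and the limiting fluctuation dynamics}

The variance and the error terms in our theorems are expressed through a quadratic evolution on the Fock space $\cF=\bigoplus_{n\ge0}L^2_s(\bR^{3n})$. We write $\Omega$ for the vacuum, $\Pi_n$ for the projection onto the $n$-particle sector, $a^*(f),a(f)$ for the creation and annihilation operators, and $\phi(f)=a(f)+a^*(f)$. Inner products are antilinear in the first argument. Let $d\Gamma(T)$ be the second quantization of $T$, and put
\[ \cN=d\Gamma(1),\qquad \cK=d\Gamma(-\Delta),\qquad \cV=\frac1{2N}\int dx\,dy\,V(x-y)a_x^*a_y^*a_ya_x . \]
On the $N$-particle sector, $\cK+\cV=H_N$. The Weyl operator $W(f)=e^{a^*(f)-a(f)}$ satisfies $W^*(f)a(g)W(f)=a(g)+\langle g,f\rangle$.

To deal with the singularity of $V$ we use the norm $\|f\|_V=\|f\|+\sup_x\|V(x-\cdot)f\|$. By \eqref{eq:V} and Cauchy--Schwarz,
\begin{equation}\label{eq:normV} \|f\|_V\le C\|f\|_{H^1},\qquad \|V*(fg)\|_\infty\le\|f\|_V\|g\| . \end{equation}
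Consequently, both for $\cX=L^2$ and, by the product rule, for $\cX=H^1$,
\begin{equation}\label{eq:tri} \|(V*(fg))h\|_\cX\le C\big(\|f\|_V\|g\|_\cX+\|f\|_\cX\|g\|_V\big)\|h\|_\cX . \end{equation}
Define
\[ B_tf=(V*|\ph_t|^2)f+(V*(\overline\ph_tf))\ph_t,\qquad k_t(x,y)=V(x-y)\ph_t(x)\ph_t(y). \]
For $\ph\in H^1$, the operator $B_t$ is bounded on $L^2$ and on $H^1$, and $k_t\in L^2(\bR^6)$, uniformly and continuously in $t$. The limiting fluctuation dynamics is generated by
\[ \cL_\infty(t)=\cK+d\Gamma(B_t)+\frac12\int dx\,dy\,\big(k_t(x,y)a_x^*a_y^*+\overline{k_t(x,y)}a_xa_y\big). \]
The following standard facts can be found in \cite{GV}, \cite{CLS} and \cite[Theorem 2.2 and Proposition 4.1]{BKS}.

\begin{proposition}\label{prop:known}
Let $\ph\in H^1$. There is a unitary propagator $\cU_\infty(t;s)$ solving the equation $i\partial_t\cU_\infty(t;s)=\cL_\infty(t)\cU_\infty(t;s)$, in the interaction picture with respect to $\cK$, on $\cD(\cN)$. For every $j\ge0$, with constants depending on $j$,
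\begin{equation}\label{eq:Ngrowth} \|(\cN+1)^j\cU_\infty(t;s)\zeta\|\le Ce^{K|t-s|}\|(\cN+1)^j\zeta\| . \end{equation}
Moreover, $\cU_\infty^*(t;0)\phi(f)\cU_\infty(t;0)=\phi(\theta_tf)$ for a real-linear bijection $\theta_t$ of $L^2(\bR^3)$ such that
\begin{equation}\label{eq:theta} \|\theta_t^{\pm1}\|\le Ce^{K|t|},\qquad \im\langle\theta_tf,\theta_tg\rangle=\im\langle f,g\rangle,\qquad \theta_t\ph_t=\ph . \end{equation}
\end{proposition}

In the notation of \cite{BKS}, $\theta_t=U(t;0)+JV(t;0)$. For $f\perp\ph_t$ let
\begin{equation}\label{eq:var} \sigma_t(f)^2=\|\theta_tf\|^2-|\langle\ph,\theta_tf\rangle|^2 . \end{equation}
The variance in Theorem \ref{thm:BKS} is $\sigma_t^2=\sigma_t(O_c\ph_t)^2$. We also need the vector $\xi_t=\cU_\infty(t;0)\Omega$ and its one-particle density $\gamma_t$, defined by $\langle\eta,\gamma_t\eta\rangle=\|a(\eta)\xi_t\|^2$. We have $\gamma_0=0$, and $\tr\gamma_t\le M$ by \eqref{eq:Ngrowth}.

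\section{The Berry--Esseen and Cram\'er theorems}

Let $\Phi$ be the standard normal distribution function. Our first result is the following.

\begin{theorem}\label{thm:BE}
Assume \eqref{eq:V} and $\ph\in H^1(\bR^3)$. Let $t\in\bR$, and let $O$ be any self-adjoint operator on $L^2(\bR^3)$.

(i) Suppose that $\ph_t\in\cD(O)$ and $\varsigma:=\|O_c\ph_t\|>0$. Put $m=\min\{1,|O_c|/(\varsigma\sqrt N)\}$. Then $\sigma_t>0$ and, for all $N\ge2$,
\begin{equation}\label{eq:BE}
\sup_{x\in\bR}\big|\PP_{\psi_{N,t}}(\cO_t\le x)-\Phi(x/\sigma_t)\big|\le Ce^{K|t|}\Big(\frac{\|m^{1/2}O_c\ph_t\|^2}{\varsigma^2}+\tr m\gamma_t\Big),
\end{equation}
where $C,K$ do not depend on $O$. The right-hand side tends to zero as $N\to\infty$. If $\varsigma=0$, then $\cO_t\to0$ in probability.

(ii) Suppose that $\ph_t\notin\cD(O)$. Then no centering leads to a limit law: for every $L>0$,
\[ \lim_{N\to\infty}\ \sup_{b\in\bR}\ \PP_{\psi_{N,t}}\Big(\Big|\frac1{\sqrt N}\sum_{j=1}^NO^{(j)}-b\Big|\le L\Big)=0 . \]
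\end{theorem}

The right-hand side of \eqref{eq:BE} is at most
\[ \frac{Ce^{K|t|}}{\sqrt N}\Big(\frac{\||O_c|^{3/2}\ph_t\|^2}{\varsigma^3}+\frac{\tr|O_c|\gamma_t}{\varsigma}\Big). \]
At $t=0$ this is the classical Berry--Esseen bound. For bounded $O$ it is at most $Ce^{K|t|}\|O_c\|/(\varsigma\sqrt N)$; this covers, for example, the number of particles in an arbitrary measurable set. We show in Lemma \ref{lm:kin} that $\tr(1-\Delta)\gamma_t<\infty$. Hence the kinetic energy $O=-\Delta$ satisfies the central limit theorem if and only if $\ph_t\in H^2$, and does so with rate $N^{-1/2}$ if $\ph_t\in H^3$.

\medskip
{\it Remark (the rate is optimal).} If $O$ is a projection and $\varsigma>0$, then $\cO_t$ takes values in a lattice of span $N^{-1/2}$. Its distribution function is therefore constant on an open subinterval of $[-N^{-1/2},N^{-1/2}]$ of length $N^{-1/2}$. So the left-hand side of \eqref{eq:BE} is at least $(1+o(1))(8\pi\sigma_t^2N)^{-1/2}$, for every $V$ and $t$.

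\medskip
{\it Remark (the trace term is needed).} One might expect a bound in terms of the third moment in $\ph_t$ alone. Such a bound is false as soon as the interaction changes some limiting variance, that is, if $\sigma_t(\eta)\ne1$ for a unit vector $\eta\perp\ph_t$.

To see this, let $\mathcal E$ be the event that at least one particle occupies $\eta$. For a state with $n$ particles in $\ph_t$ and none in $\eta$, the observable $d\Gamma(|\eta\rangle\langle\ph_t|+|\ph_t\rangle\langle\eta|)$ is a sum of $n$ independent signs. Since $n/N\to1$ in probability, its limiting variance would be $1$ along any subsequence with $\PP_{\psi_{N,t}}(\mathcal E)\to0$. This contradicts (i), so $\liminf\PP_{\psi_{N,t}}(\mathcal E)>0$. Now choose a unit vector $\eta'\perp\ph_t,\eta$ and let
\[ O=|\eta'\rangle\langle\ph_t|+|\ph_t\rangle\langle\eta'|+2N|\eta\rangle\langle\eta| . \]
The first term in the parentheses in \eqref{eq:BE} equals $N^{-1/2}$. But $\cO_t\ge\sqrt N$ on $\mathcal E$, so the left-hand side does not tend to zero.

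\medskip
We turn to the tails. Here we work in either of two settings:
\begin{itemize}
\item[(a)] $V$ satisfies \eqref{eq:V}, and $\cX=H^1(\bR^3)$;
\item[(b)] in addition $V\in L^{3,\infty}(\bR^3)+L^\infty(\bR^3)$, and $\cX=L^2(\bR^3)$.
\end{itemize}
Let $\tn A$ be the largest of the norms of $A$ on $L^2$, of $A$ on $\cX$, and of $A^*$ on $\cX$. In case (a), the self-adjoint operators with $\tn O<\infty$ are precisely those of Theorem \ref{thm:BKS}. Case (b) includes the Coulomb potential and allows every bounded operator.

\begin{theorem}\label{thm:gen}
In case (a) or (b), let $\ph\in\cX$ be normalized. There are $c,C,K>0$, depending only on $V$ and $\|\ph\|_\cX$, such that for every $t\in\bR$ there is a holomorphic function $\Lambda_t$ on the ball $\tn{A-1}<ce^{-K|t|}$, independent of $N$, with $\Lambda_t(1)=0$ and
\begin{equation}\label{eq:gen}
\Big|e^{-N\Lambda_t(A)}\langle\psi_{N,t},A^{\otimes N}\psi_{N,t}\rangle-1\Big|\le Ce^{K|t|}\tn{A-1}\le\frac12
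\end{equation}
on this ball, for all $N\ge2$. The function $\Lambda_t$ is given by \eqref{eq:Lambda} below.
\end{theorem}

With $A=e^{\lambda O_c}$, the expectation in \eqref{eq:gen} is the moment generating function of $\sum_jO_c^{(j)}$. By Cauchy's estimates, the $n$-th cumulant of this sum differs from $N$ times an $N$-independent number by at most $n!(Ce^{K|t|}\tn{O_c})^n$. We also obtain the analogue of the theorem of Cram\'er and Petrov \cite[Chapter VIII]{Pe}.

\begin{corollary}\label{cor:cramer}
In case (a) or (b), let $\ph\in H^1$ and let $O$ be self-adjoint, with $\tn O<\infty$ and $O_c\ph_t\ne0$. Then $\Lambda(\lambda)=\Lambda_t(e^{\lambda O_c})$ satisfies $\Lambda'(0)=0$ and $\Lambda''(0)=\sigma_t^2$. Its local Legendre transform
\[ I_t(a)=\lambda a-\Lambda(\lambda),\qquad \Lambda'(\lambda)=a, \]
is real analytic near $a=0$. There are $a_0,C_1,N_0>0$, independent of $N$ and $x$, such that for $N\ge N_0$ and $0\le x\le a_0\sqrt N$,
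\begin{equation}\label{eq:cramer}
\frac{\PP_{\psi_{N,t}}(\cO_t>x)}{1-\Phi(x/\sigma_t)}=\exp\Big(\frac{x^2}{2\sigma_t^2}-NI_t\Big(\frac x{\sqrt N}\Big)\Big)\,(1+\eps_N(x)),\qquad |\eps_N(x)|\le C_1\frac{1+x}{\sqrt N}\le\frac12 .
\end{equation}
In particular, for $0\le a\le a_0$,
\[ \lim_{N\to\infty}\frac1N\log\PP_{\psi_{N,t}}\Big(\frac1N\sum_{j=1}^NO_c^{(j)}>a\Big)=-I_t(a). \]
\end{corollary}

As in \cite{KRS,RaS}, the large deviation statement holds for all times but only near the mean. We do not prove that the limit exists for $a>a_0$.

Theorem \ref{thm:BE}(i) is proved in Sections \ref{sec:bds}--\ref{sec:stein}. The remaining statements are proved in Sections \ref{sec:complex} and \ref{sec:gen}.

\section{Bounds on the limiting dynamics}\label{sec:bds}

In this section and the next, $\ph\in H^1$. We need to control the kinetic energy of $\xi_t$, together with powers of the number of particles.

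\begin{lemma}\label{lm:kin}
For every $j\ge0$ and every self-adjoint $T\ge0$, with constants depending on $j$,
\begin{equation}\label{eq:wick} \|(\cN+1)^jd\Gamma(T)^{1/2}\xi_t\|^2\le M\tr T\gamma_t . \end{equation}
Moreover, $\tr(1-\Delta)\gamma_t\le M$.
\end{lemma}

\begin{proof}
Since $2a(\eta)=\phi(\eta)+i\phi(i\eta)$, the vector $\cU_\infty^*(t;0)a(\eta)\xi_t$ lies in the one-particle sector. Hence \eqref{eq:Ngrowth} gives $\|(\cN+2)^ja(\eta)\xi_t\|\le M\|a(\eta)\xi_t\|$. For bounded $T$, we square this and sum over $\eta=T^{1/2}\eta_i$, with $(\eta_i)$ an orthonormal basis. This proves \eqref{eq:wick}; unbounded $T$ follow by monotone convergence.

For the second claim we first show that $\partial_tk_t$ is bounded and continuous in $H^{-1}(\bR^6)$. Since $\partial_t\ph_t$ is bounded and continuous in $H^{-1}(\bR^3)$, it suffices to check that
\[ \|V(x-y)f(x)g(y)\|_{H^{-1}(\bR^6)}\le C\|f\|_{H^{-1}}\|g\|_{H^1} . \]
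Write $f=f_0+\operatorname{div}F$ with $\|f_0\|+\|F\|\le C\|f\|_{H^{-1}}$. The term with $f_0$ is bounded in $L^2$ by \eqref{eq:normV}. The other term equals
\[ (\nabla_x+\nabla_y)\cdot\big[V(x-y)F(x)g(y)\big]-V(x-y)F(x)\cdot\nabla g(y). \]
The bracket is bounded in $L^2$, and multiplication by $V(x-y)$ maps $L^2$ into $H^{-1}$ by \eqref{eq:V}. This gives the estimate.

Let $\mathsf H=-\Delta_x-\Delta_y$, and let $z_t$ solve $i\partial_tz_t=\mathsf Hz_t+k_t$ with $z_0=0$. The function $y_t=(1+\mathsf H)^{-1}k_t$ and its time derivative are bounded in $H^1(\bR^6)$, and
\[ (i\partial_t-\mathsf H)(z_t+y_t)=y_t+i\partial_ty_t . \]
Therefore $\|z_t\|_{H^1(\bR^6)}\le C(1+t)$.

We now identify kernels with operators and write
\[ \cU_\infty^*(t;0)a_x\cU_\infty(t;0)=\int dy\,\big(\mathsf c_t(x,y)a_y+\mathsf s_t(x,y)a_y^*\big). \]
Then $\gamma_t=\mathsf s_t\mathsf s_t^*$, $\mathsf s_0=0$ and $\|\mathsf c_t\|+\|\mathsf s_t\|\le M$. The Heisenberg equations read
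\[ i\partial_t\mathsf s_t=(-\Delta+B_t)\mathsf s_t+k_t\overline{\mathsf c}_t,\qquad i\partial_t\mathsf c_t=(-\Delta+B_t)\mathsf c_t+k_t\overline{\mathsf s}_t , \]
where the bar conjugates kernels. Computing in the interaction picture, we find that $\mathsf r_t=\mathsf s_t-z_t\overline{\mathsf c}_t$ satisfies $\mathsf r_0=0$ and
\[ i\partial_t\mathsf r_t=(-\Delta+B_t)\mathsf r_t+B_tz_t\overline{\mathsf c}_t+z_t\overline B_t\overline{\mathsf c}_t+z_t\overline k_t\mathsf s_t . \]
The last three terms are bounded by $M$ in the norm $\|(1-\Delta)^{1/2}\cdot\|_{\rm HS}$. Since $-\Delta+B_t$ generates a propagator on $H^1$ of at most exponential growth, Duhamel's formula gives the same bound for $\mathsf r_t$, and hence for $\mathsf s_t$.
\end{proof}

\section{Comparison of the dynamics}\label{sec:comp}

We approximate $\psi_{N,t}$ by projecting $W(\sqrt N\ph_t)\xi_t$ onto the $N$-particle sector. Let
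\[ \cP_t=d_N\Pi_NW(\sqrt N\ph_t),\qquad d_N=\sqrt{N!}\,e^{N/2}N^{-N/2}\le CN^{1/4}, \]
so that $\cP_0\Omega=\ph^{\otimes N}$. The next lemma extends \cite[Lemma 7.1]{CLS}. It shows that the factor $d_N$ costs no power of $N$.

\begin{lemma}\label{lm:sector}
We have $\|\cP_t\zeta\|\le C\|(\cN+1)^{1/2}\zeta\|$.
\end{lemma}

\begin{proof}
Let $W=W(\sqrt N\ph_t)$, $\Psi=W\zeta$, $a=a(\ph_t)$ and $E_n=\mathbf 1(\cN\ge n)$. Since $a^*E_N=E_{N+1}a^*$, we have $\langle a\Psi,E_N\Psi\rangle=\langle\Psi,E_{N+1}a^*\Psi\rangle$. Inserting $a\Psi=\sqrt N\Psi+Wa\zeta$ and $a^*\Psi=\sqrt N\Psi+Wa^*\zeta$, we get
\[ \sqrt N\|\Pi_N\Psi\|^2=\langle\Psi,E_{N+1}Wa^*\zeta\rangle-\langle Wa\zeta,E_N\Psi\rangle\le2\|\zeta\|\,\|(\cN+1)^{1/2}\zeta\| . \qedhere \]
\end{proof}

Norm approximations of the following kind are known \cite{LNS,MPP}. We give a proof because we need the rate $N^{-1/2}$ for $H^1$ data.

\begin{proposition}\label{prop:norm}
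Let $\rho_t=V*|\ph_t|^2$, $\mu_t=\langle\ph_t,\rho_t\ph_t\rangle$ and $\omega_t=\frac N2\int_0^t\mu_s\,ds$. Then
\[ \|\psi_{N,t}-e^{i\omega_t}\cP_t\xi_t\|\le M/\sqrt N . \]
\end{proposition}

\begin{proof}
We take time derivatives in the interaction picture, in which $\ph_t$ and $\xi_t$ are continuously differentiable. In this picture, the contribution of $W=W(\sqrt N\ph_t)$ to $i\partial_t$ is $W(\sqrt N\phi(\rho_t\ph_t)+N\mu_t)$. On the other hand,
\[ W^*\cV W=\tfrac N2\mu_t+\sqrt N\phi(\rho_t\ph_t)+(\cL_\infty(t)-\cK)+\cL_3(t)+\cV, \]
where $\cL_3(t)=N^{-1/2}\int dx\,a_x^*\,\phi(V(x-\cdot)\ph_t)\,a_x$. It follows that
\[ (i\partial_t-H_N)e^{i\omega_t}\cP_t\xi_t=-e^{i\omega_t}\cP_t(\cL_3(t)+\cV)\xi_t . \]
The computation is justified because $\xi_t$ lies in the form domain of $d\Gamma(1-\Delta)$, which $W$ preserves; in particular $\cP_t\xi_t\in H^1(\bR^{3N})$. Estimating sector by sector with \eqref{eq:V} and \eqref{eq:normV}, we find
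\begin{align*}
\|(\cN+1)^{1/2}\cL_3(t)\xi_t\|&\le CN^{-1/2}\|(\cN+1)^2\xi_t\|,\\
\|(\cN+1)^{1/2}\cV\xi_t\|&\le CN^{-1}\|(\cN+1)^2d\Gamma(1-\Delta)^{1/2}\xi_t\| .
\end{align*}
The claim follows from Duhamel's formula, \eqref{eq:Ngrowth} and Lemmas \ref{lm:kin} and \ref{lm:sector}.
\end{proof}

Fix $t$, and let $\sqrt N\ge 2M$ with $M$ as in Proposition \ref{prop:norm}. The unit vector $\chi=e^{i\omega_t}\cP_t\xi_t/\|\cP_t\xi_t\|$ then satisfies
\begin{equation}\label{eq:chi} \|\psi_{N,t}-\chi\|\le 2M/\sqrt N . \end{equation}
Let $q=1-|\ph_t\rangle\langle\ph_t|$. For $f\perp\ph_t$ put
\[ b_f=|f\rangle\langle\ph_t|+|\ph_t\rangle\langle f|,\qquad \phi_N(f)=N^{-1/2}d\Gamma(b_f). \]
The next proposition contains all that we use about $\chi$. The first bound in \eqref{eq:minunc} is the approximate minimal uncertainty property mentioned in the introduction.

\begin{proposition}\label{prop:chi}
For every bounded $T\ge0$,
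\begin{equation}\label{eq:depl} N\langle q^{(1)}\chi,T^{(1)}q^{(1)}\chi\rangle\le M\big(\tr T\gamma_t+\langle\ph_t,T\ph_t\rangle\big). \end{equation}
Let $f\perp\ph_t$ be a unit vector. Then $\sigma_t(f)\ge1/M$, and there is $g\perp\ph_t$ with $\|g\|\le M$ and $\sigma_t(f)^2=-\im\langle f,g\rangle$ such that, for every bounded $T\ge0$,
\begin{equation}\label{eq:minunc}
\|(\phi_N(f)-i\phi_N(g))\chi\|\le\frac M{\sqrt N},\qquad \langle g,Tg\rangle\le M\big(\langle f,Tf\rangle+\langle\ph_t,T\ph_t\rangle+\tr T\gamma_t\big).
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq:depl} equals $\|d\Gamma(qTq)^{1/2}\chi\|^2$, and $d\Gamma(qTq)$ commutes with $\cP_t$. By Lemma \ref{lm:sector} and \eqref{eq:wick} it is at most $M\tr qTq\gamma_t$. Since
\[ \|T^{1/2}q\gamma_t^{1/2}\|_{\rm HS}\le\|T^{1/2}\gamma_t^{1/2}\|_{\rm HS}+\|T^{1/2}\ph_t\|\,\|\gamma_t\|^{1/2}, \]
we obtain \eqref{eq:depl}.

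By \eqref{eq:theta}, $\alpha=\langle\ph,\theta_tf\rangle$ is real. Let $f_0=\theta_tf-\alpha\ph$, so that $f_0\perp\ph$ and $\|f_0\|=\sigma_t(f)\le M$. Define
\[ f^\sharp=\theta_t^{-1}f_0=f-\alpha\ph_t,\qquad g^\sharp=\theta_t^{-1}(-if_0)=g+\alpha'\ph_t,\quad g\perp\ph_t . \]
Again by \eqref{eq:theta}, $\alpha'$ is real, $1\le\|f^\sharp\|\le M\sigma_t(f)$, and $\im\langle f,g\rangle=\im\langle f^\sharp,g^\sharp\rangle=-\|f_0\|^2$. All these vectors and scalars are bounded by $M$. From $\phi(f_0)\Omega=i\phi(-if_0)\Omega$ we get
\begin{equation}\label{eq:annih} (\phi(f^\sharp)-i\phi(g^\sharp))\xi_t=0 . \end{equation}
Commuting second quantized operators through the Weyl operator gives
\[ \phi_N(f)\cP_t=\cP_t\big(\phi(f)+N^{-1/2}d\Gamma(b_f)\big),\qquad 0=(\cN-N)\cP_t=\cP_t\big(\sqrt N\phi(\ph_t)+\cN\big). \]
Together with \eqref{eq:annih}, this yields
\[ (\phi_N(f)-i\phi_N(g))\cP_t\xi_t=N^{-1/2}\cP_t\big(d\Gamma(b_f-ib_g)-(\alpha+i\alpha')\cN\big)\xi_t . \]
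The first bound in \eqref{eq:minunc} follows from Lemma \ref{lm:sector} and \eqref{eq:Ngrowth}.

For the second, let $d_\pm=f^\sharp\pm ig^\sharp$. Equation \eqref{eq:annih} says that $a^*(d_-)\xi_t=-a(d_+)\xi_t$. Hence, for every $\eta$,
\[ \langle\eta,d_-\rangle=\langle\xi_t,[a(\eta),a^*(d_-)]\xi_t\rangle=-\langle(a^*(d_+)+a(d_-))\xi_t,a(\eta)\xi_t\rangle . \]
Thus $|d_-\rangle\langle d_-|\le M\gamma_t$, and so $\langle d_-,Td_-\rangle\le M\tr T\gamma_t$. It remains to note that $ig=f-d_--(\alpha+i\alpha')\ph_t$.
\end{proof}

\section{Normal approximation}\label{sec:stein}

The following proposition does not involve the dynamics. In it $\ph$ is any unit vector, and $q$, $b_f$, $\phi_N$ are defined with $\ph$ in place of $\ph_t$.

\begin{proposition}\label{prop:stein}
Let $\chi\in L^2_s(\bR^{3N})$ be normalized. Let $O$ be self-adjoint with $\ph\in\cD(O)$, and suppose that $f=O\ph$ is a unit vector orthogonal to $\ph$. Put $m=\min\{1,|O|/\sqrt N\}$ and $\chi^\circ=q^{(1)}\chi$. Let $g\perp\ph$ and $\sigma>0$ satisfy $\sigma^2=-\im\langle f,g\rangle$. Suppose that, for some $L\ge1$ and $\delta\ge N^{-1/2}$,
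\begin{gather*}
\max\big\{\|g\|,\ \sigma^{-1},\ \sqrt N\|\chi^\circ\|\big\}\le L,\\
\max\big\{\langle f,mf\rangle,\ \langle g,mg\rangle,\ N\langle\chi^\circ,m^{(1)}\chi^\circ\rangle,\ \|(\phi_N(f)-i\phi_N(g))\chi\|\big\}\le\delta .
\end{gather*}
Then, with a universal constant $C$,
\[ \sup_x\Big|\PP_\chi\Big(N^{-1/2}\sum_jO^{(j)}\le x\Big)-\Phi(x/\sigma)\Big|\le CL^C\delta . \]
\end{proposition}

\begin{proof}
We may assume $\delta\le1/2$. The symbol $\lesssim$ hides factors $CL^C$, and one-particle operators applied to $N$-particle vectors act on the first particle. Write $\chi=\ph\otimes\chi'+\chi^\circ$.

Let $\mathbf 1_>=\mathbf 1(|O|>\sqrt N)$, $f_>=\mathbf 1_>f$ and $\tau=\tau(O)$, where $\tau(y)=y\mathbf 1(|y|\le\sqrt N)$. From $\mathbf 1_>\le m$ and $|\tau|\le\sqrt N\,m\le\sqrt N$ we obtain
\begin{equation}\label{eq:tails}
\begin{gathered}
\|f_>\|^2,\ \|\mathbf 1_>g\|^2,\ N\|\mathbf 1_>\chi^\circ\|^2,\ N\|\mathbf 1_>\ph\|^2\le\delta,\qquad \||\tau|^{1/2}\chi^\circ\|^2\le\delta/\sqrt N,\\
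\||\tau|^{1/2}g\|^2,\ \||\tau|^{3/2}\ph\|^2,\ \||\tau|^{3/2}\chi^\circ\|^2\le\delta\sqrt N .
\end{gathered}
\end{equation}
The probability that $|O^{(j)}|>\sqrt N$ for some $j$ is at most $N\|\mathbf 1_>\chi\|^2\le4\delta$. It is therefore enough to treat $S=N^{-1/2}\sum_{j}\tau^{(j)}$. Let $S'=S-N^{-1/2}\tau^{(1)}$. We write $\E$ for the expectation in $\chi$, and $\E'$, $\PP'$ for the expectation and the law in the unnormalized vector $\chi'$.

Let $h$ be a bounded real Lipschitz function, and put $\Xi=h(S)-h(S')$. This operator commutes with $O^{(1)}$, and
\begin{equation}\label{eq:Xi} \sqrt N\,|\Xi|\le\|h'\|_\infty|\tau^{(1)}| . \end{equation}

{\it Step 1: integration by parts.} Let $E(dy)$ be the spectral measure of $O$, and put
\[ \nu(dy)=\langle\ph,E(dy)\ph\rangle,\qquad \nu_g(dy)=-\im\langle\ph,E(dy)g\rangle . \]
We claim that, up to an error $\lesssim\delta\|h'\|_\infty$,
\begin{equation}\label{eq:ibp}
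\re\langle h(S)\chi,i\phi_N(g)\chi\rangle=\int\nu_g(dy)\,\tau(y)\int_0^1d\vartheta\;\E'h'\big(S'+\vartheta\tau(y)/\sqrt N\big).
\end{equation}
Since $\chi$ is symmetric and $\langle h(S')\chi,b_g\chi\rangle$ is real, the left-hand side equals $\sqrt N\re\langle\Xi\chi,ib_g\chi\rangle$. We have $b_g\chi=g\otimes\chi'+\ph\otimes\chi_g$, with $\|\chi_g\|\le\|g\|\|\chi^\circ\|\lesssim\delta$. By \eqref{eq:tails} and \eqref{eq:Xi},
\begin{align*}
\sqrt N|\langle\Xi\chi,\ph\otimes\chi_g\rangle|&\le\|h'\|_\infty\|\tau\ph\|\|\chi_g\|\lesssim\delta\|h'\|_\infty,\\
\sqrt N|\langle\Xi\chi^\circ,g\otimes\chi'\rangle|&\le\|h'\|_\infty\||\tau|^{1/2}\chi^\circ\|\||\tau|^{1/2}g\|\le\delta\|h'\|_\infty .
\end{align*}
The remaining term $\sqrt N\re\langle\Xi(\ph\otimes\chi'),ig\otimes\chi'\rangle$ is the right-hand side of \eqref{eq:ibp}. This argument used only $g\perp\ph$, $\|g\|\le L$ and $\langle g,mg\rangle\le\delta$, so it also applies with $-if$ in place of $g$.

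{\it Step 2: a concentration inequality.} Let $J$ be a bounded interval. Choose $h$ with $h'=\mathbf 1_{J+[-2\delta,2\delta]}$ and $\|h\|_\infty\le|J|/2+2\delta$, and apply \eqref{eq:ibp} to $-if$. The left-hand side is $\lesssim|J|+\delta$, because
\[ \|\phi_N(-if)\chi\|\le C\|(d\Gamma(q)+1)^{1/2}\chi\|\lesssim1 . \]
Since $\nu_{-if}(dy)=y\,\nu(dy)$, the integrand on the right is nonnegative, and the integral is at least
\[ \PP'(S'\in J)\int_{|y|\le2\delta\sqrt N}y^2\nu(dy)\ge\PP'(S'\in J)\Big(1-\frac{\langle f,mf\rangle}{2\delta}\Big)\ge\frac12\PP'(S'\in J). \]
Thus $\PP'(S'\in J)\lesssim|J|+\delta$. By Fubini's theorem, every function $k$ of bounded variation then satisfies
\begin{equation}\label{eq:shift} |\E'k(S'+a)-\E'k(S')|\lesssim(|a|+\delta)\operatorname{TV}(k),\qquad a\in\bR . \end{equation}

{\it Step 3: linearization.} We claim that
\begin{equation}\label{eq:lin} |\langle h(S)\chi,(S-\phi_N(f))\chi\rangle|\lesssim\delta\,(\|h\|_\infty+\|h'\|_\infty). \end{equation}
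The inner product equals $\sqrt N\langle(h(S')+\Xi)\chi,R\chi\rangle$, where $R=\tau-b_f$. This operator is self-adjoint, with $R\ph=-f_>$ and $qRq=q\tau q$. Since $h(S')$ does not act on the first particle, \eqref{eq:tails} gives
\[ |\langle h(S')\chi,R\chi\rangle|\le\|h\|_\infty\big(|\langle\ph,f_>\rangle|+2\|\mathbf 1_>\chi^\circ\|\|f_>\|+\||\tau|^{1/2}\chi^\circ\|^2\big)\le4\delta\|h\|_\infty/\sqrt N . \]
Next, $R\chi=-f_>\otimes\chi'+\tau\chi^\circ-\ph\otimes\chi_f$, and $\Xi\mathbf 1_>=0$. Therefore
\[ \sqrt N|\langle\Xi\chi,R\chi\rangle|\le\|h'\|_\infty\big(\||\tau|^{3/2}\chi\|\||\tau|^{1/2}\chi^\circ\|+\|\tau\ph\|\|\chi_f\|\big)\lesssim\delta\|h'\|_\infty . \]
This proves \eqref{eq:lin}.

{\it Step 4: Stein's equation.} Fix $x$, and let $h$ be the bounded solution of
\[ \sigma^2h'(s)-sh(s)=\mathbf 1(s\le x)-\Phi(x/\sigma). \]
By \cite[Lemma 2.3]{CGS}, $\|h\|_\infty\le1/\sigma$, and $sh(s)$ is increasing and bounded by $1$ in modulus. Hence $\|h\|_\infty+\|h'\|_\infty+\operatorname{TV}(h')\lesssim1$.

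By \eqref{eq:lin} and the assumption on $(\phi_N(f)-i\phi_N(g))\chi$, the expectation $\E\,Sh(S)$ equals the right-hand side of \eqref{eq:ibp} up to an error $\lesssim\delta$. From \eqref{eq:tails} and Cauchy--Schwarz,
\[ \int|\tau|\,d|\nu_g|\le L,\qquad \int\tau^2\,d|\nu_g|\le\delta\sqrt N,\qquad \Big|\int\tau\,d\nu_g-\sigma^2\Big|=|\im\langle f_>,g\rangle|\le\delta . \]
Thus \eqref{eq:shift} implies $|\E\,Sh(S)-\sigma^2\E'h'(S')|\lesssim\delta$.

On the other hand, $\E h'(S)$ differs from $\int\nu(dy)\,\E'h'(S'+\tau(y)/\sqrt N)$ by at most $2\|h'\|_\infty\|\chi^\circ\|$. So \eqref{eq:shift} also gives $|\E h'(S)-\E'h'(S')|\lesssim\delta$. Since $\sigma^2\le L$, we conclude that
\[ |\PP_\chi(S\le x)-\Phi(x/\sigma)|=|\E[\sigma^2h'(S)-Sh(S)]|\lesssim\delta . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}(i)]
By scaling we may assume $\varsigma=1$. Put $f=O_c\ph_t$, and let $\nu$ be the spectral measure of $O_c$ in $\ph_t$. Then
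\[ \langle\ph_t,m\ph_t\rangle\le N^{-1/2},\qquad \langle f,mf\rangle\ge\frac1{2\sqrt N}\int_{|y|\ge1/2}y^2\nu(dy)\ge\frac3{8\sqrt N}. \]
In particular \eqref{eq:BE} is trivial if $\sqrt N\le 2M$. Otherwise Proposition \ref{prop:chi}, with $T=1$ and $T=m$, verifies the hypotheses of Proposition \ref{prop:stein} for $O_c$, with $L=M$ and $\delta=M(\langle f,mf\rangle+\tr m\gamma_t)$. The probabilities of any event in $\chi$ and in $\psi_{N,t}$ differ by at most $2\|\psi_{N,t}-\chi\|$, so \eqref{eq:chi} yields \eqref{eq:BE}. The right-hand side tends to zero by dominated convergence.

If $\varsigma=0$, let $m=\min\{1,|O_c|/\sqrt N\}$. Then $m\ph_t=0$, and \eqref{eq:depl} gives
\[ \E_\chi\min\{1,|\cO_t|\}\le N\langle\chi,m^{(1)}\chi\rangle\le M\tr m\gamma_t\to0 . \qedhere \]
\end{proof}

\section{Weighted bounds along complex Hartree trajectories}\label{sec:complex}

From now on we are in case (a) or (b), with $\ph\in\cX$, and constants depend on $V$ and $\|\ph\|_\cX$. We consider the system
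\begin{equation}\label{eq:cH}
i\partial_su=-\Delta u+\rho u,\qquad i\partial_sv=-\Delta v+\overline\rho v,\qquad \rho=V*(\overline vu),
\end{equation}
and we put $\mu_s=\langle v_s,\rho_su_s\rangle$. The potential $\rho$ is complex, and the equations are holomorphic in $(u,\overline v)$. The product $\langle v_s,u_s\rangle$ is conserved. If $(u,v)$ is a solution, so is $(v,u)$, with $\mu_s$ replaced by $\overline\mu_s$. For $u=v$ we recover \eqref{eq:hartree}.

Let $\cY$ be the Banach space of $f\in C([0,t];\cX)$ for which
\[ \|f\|_\cY=\sup_s\|f_s\|_\cX+\Big(\int_0^t\|f_s\|_V^2ds\Big)^{1/2}<\infty . \]
Pairs are normed by the sum of the norms of their components.

\begin{lemma}\label{lm:flow}
The Hartree solution is global and $\int_0^t\|\ph_s\|_Vds\le C(1+t)$. There is $M_t=Ce^{Kt}\ge1$ with the following property. For data at time $s_0\in\{0,t\}$ within distance $1/M_t$ of $(\ph_{s_0},\ph_{s_0})$ in $\cX^2$, the system \eqref{eq:cH} has a unique solution in $\cY^2$. The solution map is $M_t$-Lipschitz, and holomorphic in the variables $(u,\overline v)$.
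\end{lemma}

\begin{proof}
In both cases
\[ \int_{-1}^1\|e^{is\Delta}f\|_V^2\,ds\le C\|f\|_\cX^2 . \]
In case (a) this follows from \eqref{eq:normV}. In case (b), H\"older's inequality in Lorentz spaces gives $\|f\|_V\le C(\|f\|+\|f\|_{L^{6,2}})$, and we use the endpoint Strichartz estimate $\|e^{is\Delta}f\|_{L^2_sL^{6,2}_x}\le C\|f\|$ of \cite[Theorem 10.1]{KT}.

By Minkowski's inequality, on an interval $J$ with $|J|\le1$, the $\cY$-norm of a Duhamel integral is bounded by the $L^1(J;\cX)$-norm of its source. By \eqref{eq:tri}, the latter is at most $C|J|^{1/2}\|u\|_\cY\|v\|_\cY(\|u\|_\cY+\|v\|_\cY)$ for the nonlinear terms in \eqref{eq:cH}. The contraction principle therefore solves \eqref{eq:cH} for data in a ball of $\cX^2$, on intervals whose length depends only on the radius. The solution map is Lipschitz, and it is holomorphic as a uniform limit of Picard iterates.

The norm $\|\ph_s\|_\cX$ is bounded uniformly in $s$, by conservation of energy in case (a) and of mass in case (b). We can therefore iterate over $C(1+t)$ intervals. The Lipschitz constants multiply to at most $Ce^{Kt}$.
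\end{proof}

Given $u,v$ with $\langle v,u\rangle=1$, and $\beta\ge0$, define
\[ P=|u\rangle\langle v|,\qquad Q=1-P,\qquad G=|v\rangle\langle v|+e^\beta Q^*Q . \]
We write $(\psi,\psi')_G=\langle\psi,G^{\otimes n}\psi'\rangle$ for $n$-particle vectors. If $f=\alpha u+f_\perp$ with $f_\perp\perp v$, then
\begin{equation}\label{eq:Gnorm} \|f\|_G^2=|\alpha|^2+e^\beta\|f_\perp\|^2 . \end{equation}
So $u$ is a unit vector for this inner product, and $P$, $Q$ are orthogonal projections. The next proposition is the main estimate of the second part of the paper. Its error factor does not grow with $N$.

\begin{proposition}\label{prop:weight}
There is $r_t=ce^{-Kt}\le1$ with the following property. Let $(u,v)$ solve \eqref{eq:cH} on $[0,t]$, with $\langle v_s,u_s\rangle=1$ and $\|u-\ph_\cdot\|_\cY+\|v-\ph_\cdot\|_\cY\le r_t$. Then there is a function $\beta:[0,t]\to[r_t,1]$ such that the operators $G_s$ built from $u_s,v_s,\beta_s$ satisfy
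\[ \|e^{-iH_Nt}\psi\|_{G_t}^2\le\exp\Big(1-N\int_0^t\im\mu_s\,ds\Big)\|\psi\|_{G_0}^2 \]
for all $N\ge2$ and $\psi\in L^2_s(\bR^{3N})$.
\end{proposition}

\begin{proof}
In Steps 1--3, $\beta$ is any absolutely continuous function with values in $[0,1]$, and constants are universal. We drop the index $s$, and use subscripts to indicate the particles on which an operator acts. Since $\|u\|,\|v\|\le2$, we have $C^{-1}\le G\le C$. Put
\[ w=v-u,\qquad \ell=(\beta+\|w\|)\|v\|_V+\|w\|_V . \]

{\it Step 1: the time derivative.} By density we may assume $\psi\in H^1$. Then $\psi_s=e^{-iH_Ns}\psi$ stays in $H^1$, and $\cV\psi_s\in L^2$. In the interaction picture $\psi_s$, $u_s$ and $v_s$ are absolutely continuous in $L^2$. Hence $F(s)=\|\psi_s\|_{G_s}^2$ is absolutely continuous.

Let $\partial$ denote the time derivative in the interaction picture. From $\partial u=-i\rho u$ and $\partial v=-i\overline\rho v$ we get $\partial Q=-i[\rho,Q]$ and
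\[ \partial G=iG\rho-i\overline\rho G+e^\beta Q^*(2\im\rho+\dot\beta)Q . \]
By the symmetry of $\psi_s$, for almost every $s$,
\begin{equation}\label{eq:F1}
\dot F\le2\im\Big(\psi_s,\Big(\cV-\sum_j\rho_j\Big)\psi_s\Big)_G+(2\|\im\rho\|_\infty+\dot\beta)\,N\|Q_1\psi_s\|_G^2 .
\end{equation}
Let $\wt V_{12}=V(x_1-x_2)-\rho_1-\rho_2+\mu$. Then
\begin{equation}\label{eq:split}
\cV-\sum_j\rho_j=\frac1N\sum_{i<j}\wt V_{ij}-\frac1N\sum_j\rho_j-\frac{N-1}2\mu .
\end{equation}
Since $P_1V(x_1-x_2)P_1=\rho_2P_1$ and $P\rho P=\mu P$, we have
\begin{equation}\label{eq:cancel} P_1\wt V_{12}P_1=P_2\wt V_{12}P_2=0 . \end{equation}

{\it Step 2: the non-symmetric part of the interaction is bounded.} Write $G=e^\beta(1+R)$. Substituting $u=v-w$, we find
\[ R=(e^{-\beta}+\|u\|^2-2)|v\rangle\langle v|+|w\rangle\langle v|+|v\rangle\langle w|,\qquad \|u\|^2-1=-\langle w,u\rangle . \]
Since $\|V(x_1-x_2)(|f\rangle\langle g|)_1\|\le\|f\|_V\|g\|$, it follows that
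\[ \|R\|\le C(\beta+\|w\|),\qquad \|V(x_1-x_2)R_1\|\le C\ell . \]
Moreover $\|\rho\|_\infty\le2\|v\|_V$ and $\im\rho=V*\im(\overline wu)$. Therefore
\begin{equation}\label{eq:small} \|\im\rho\|_\infty+|\im\mu|+\|G\rho-\overline\rho G\|\le C\ell . \end{equation}
Define a two-particle operator $Z$ by the identity of forms
\[ (G\otimes G)Z=(G\otimes G)\wt V-\wt V^*(G\otimes G)=e^{2\beta}\big(\wt V-\wt V^*+\wt R\wt V-\wt V^*\wt R\big), \]
where $\wt R=R_1+R_2+R_1R_2$. The potential $V$ cancels in $\wt V-\wt V^*$. In the other two terms it stands next to a factor $R$. Hence $Z$ is bounded, with norm $\|Z\|_G\le C\ell$. It is anti-self-adjoint for $(\cdot,\cdot)_G$, and
\[ (\psi_s,Z_{12}\psi_s)_G=2i\im(\psi_s,\wt V_{12}\psi_s)_G . \]
Since $P$ is self-adjoint for $(\cdot,\cdot)_G$, \eqref{eq:cancel} gives $P_1ZP_1=P_2ZP_2=0$.

{\it Step 3: counting.} With $P^\perp=1-P_1P_2$, the last identities imply
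\[ Z=P^\perp ZP^\perp+Q_1Q_2ZP_1P_2+P_1P_2ZQ_1Q_2 . \]
The first term has expectation at most $2\|Z\|_G\|Q_1\psi_s\|_G^2$ in modulus. The expectations of the other two have equal modulus, and by symmetry
\[ (\psi_s,Q_1Q_2Z_{12}P_1P_2\psi_s)_G=\frac1{N-1}\Big(Q_1\psi_s,\sum_{j\ge2}Q_jZ_{1j}P_1P_j\psi_s\Big)_G . \]
Expand the squared norm of the sum. Each diagonal term is at most $\|Z\|_G^2F$. An off-diagonal term equals $(Z_{1j}P_1P_jQ_l\psi_s,Z_{1l}P_1P_lQ_j\psi_s)_G$, and is at most $\|Z\|_G^2\|Q_1\psi_s\|_G^2$ in modulus. We conclude that
\[ |(\psi_s,Z_{12}\psi_s)_G|\le4\|Z\|_G\Big(\|Q_1\psi_s\|_G^2+\frac F{N-1}\Big). \]
Inserting this bound, \eqref{eq:split} and \eqref{eq:small} into \eqref{eq:F1}, we find a universal $C_0$ such that
\begin{equation}\label{eq:F2} \dot F\le(-N\im\mu+C_0\ell)F+(\dot\beta+C_0\ell)\,N\|Q_1\psi_s\|_G^2 . \end{equation}

{\it Step 4: choice of $\beta$.} Let $\beta$ solve the linear equation $\dot\beta=-C_0\ell$ with $\beta_0=1$. By Lemma \ref{lm:flow} and the assumptions,
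\[ \int_0^t\|v\|_V\,ds\le C(1+t),\qquad \int_0^t\big(\|w\|\|v\|_V+\|w\|_V\big)ds\le C(1+t)r_t . \]
Hence $1\ge\beta_s\ge e^{-C(1+t)}-C(1+t)r_t\ge r_t$, provided that $c$ is small and $K$ is large. The last term in \eqref{eq:F2} now vanishes, and $\int_0^tC_0\ell\,ds=1-\beta_t\le1$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}(ii)]
Take $u=v=\ph_\cdot$ in case (a). Proposition \ref{prop:weight} gives $\|\psi_{N,t}\|_G^2\le e$, where $G=1+(e^\beta-1)q$ and $\beta=\beta_t>0$. Put $\alpha=1-e^{-\beta}$. Let $U$ be unitary and $q'=U^*qU$. For a unit vector $f$,
\[ \frac{\langle Uf,G^{-1}Uf\rangle}{\langle f,Gf\rangle}\le\frac{1-\alpha\|q'f\|^2}{1+\alpha\|qf\|^2}\le\frac1{1+\alpha\langle f,(q+q')f\rangle} . \]
Since $q+q'\ge1-|\langle\ph_t,U\ph_t\rangle|$, this bounds $\|G^{-1/2}UG^{-1/2}\|^2$, and we obtain
\[ |\langle\psi_{N,t},U^{\otimes N}\psi_{N,t}\rangle|\le e\,\big(1+\alpha(1-|\langle\ph_t,U\ph_t\rangle|)\big)^{-N/2}. \]
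Take $U=e^{isO/\sqrt N}$ with $s\ne0$, and let $\nu$ be the spectral measure of $O$ in $\ph_t$. Its variance is infinite, so by Fatou's lemma
\[ N\big(1-|\langle\ph_t,U\ph_t\rangle|^2\big)=N\iint\Big(1-\cos\frac{s(y-y')}{\sqrt N}\Big)\nu(dy)\nu(dy')\to\infty . \]
Hence the characteristic function of $N^{-1/2}\sum_jO^{(j)}$ tends to zero at every $s\ne0$. The claim follows from dominated convergence and Esseen's inequality
\[ \sup_b\PP(|Y-b|\le L)\le CL\int_{|s|\le1/L}|\E e^{isY}|\,ds ; \]
see \cite[Chapter III]{Pe}.
\end{proof}

\section{Computation of the generating function}\label{sec:gen}

To evaluate $\langle\psi_{N,t},A^{\otimes N}\psi_{N,t}\rangle$ we use one solution of \eqref{eq:cH} for each side of the inner product. We look for solutions $(u,v)$ and $(\wt u,\wt v)$ on $[0,t]$, close to $(\ph_\cdot,\ph_\cdot)$, and for $z\in\mathbb C$ close to $1$, such that
\begin{equation}\label{eq:bvp}
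u_0=\ph,\qquad \langle v_0,\ph\rangle=1,\qquad \wt u_t=Au_t,\qquad v_t=A^*\wt v_t,\qquad \wt v_0=\overline z\ph .
\end{equation}
These conditions imply $\langle v_s,u_s\rangle=\langle\wt v_s,\wt u_s\rangle=1$ for all $s$. With $\wt\mu$ the function $\mu$ of the second solution, we then set
\begin{equation}\label{eq:Lambda} \Lambda_t(A)=-\log z+\frac i2\int_0^t(\mu_s-\wt\mu_s)\,ds . \end{equation}
For $t=0$ one finds $\Lambda_0(A)=\log\langle\ph,A\ph\rangle$, as expected for independent particles.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
{\it Step 1: solution of \eqref{eq:bvp}.} Let $r=r_t/(4M_t^2)$. Let $\tn{A-1}<\eps_t:=cr/M_t$, with $c$ small, and put $q_0=1-|\ph\rangle\langle\ph|$.

For $\eta\in\cX$ with $\eta\perp\ph$ and $\|\eta\|_\cX<r$, let $(u,v)$ be the solution with data $(\ph,\ph+\eta)$ at time $0$. Let $(\wt u,\wt v)$ be the solution with data $(Au_t,(A^*)^{-1}v_t)$ at time $t$. By Lemma \ref{lm:flow} both exist and lie within distance $r_t$ of $(\ph_\cdot,\ph_\cdot)$ in $\cY^2$. Moreover,
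\[ \|\wt u-u\|_\cY+\|\wt v-v\|_\cY\le CM_t\tn{A-1} . \]
All conditions in \eqref{eq:bvp} hold except possibly the last one. It says that $q_0\wt v_0=0$, that is, that $\eta$ is a fixed point of
\[ \mathcal T_A(\eta)=q_0(v_0-\wt v_0). \]
The function $\overline{\mathcal T_A(\eta)}$ is holomorphic in $(\overline\eta,A)$, and its norm is at most $CM_t\tn{A-1}\le r/4$. By Cauchy's estimate, $\mathcal T_A$ is a contraction with constant $1/2$ on the ball $\|\eta\|_\cX\le r/2$. It has a unique fixed point $\eta(A)$ there. As a uniform limit of iterates, $\overline{\eta(A)}$ is holomorphic in $A$.

It follows that $u,\overline v,\wt u,\overline{\wt v}$ and $z=\langle\wt v_0,\ph\rangle$ are holomorphic in $A$, and $|z-1|\le1/2$. By \eqref{eq:normV}, $\int_0^t\mu_sds$ is a bounded quartic form on $\cY^2$ in the variables $(u,\overline v)$. Hence $\Lambda_t$ is holomorphic. For $A=1$ both solutions equal $(\ph_\cdot,\ph_\cdot)$, so $\Lambda_t(1)=0$.

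{\it Step 2: an upper bound.} Apply Proposition \ref{prop:weight} to $(u,v)$ and to the exchanged pair $(\wt v,\wt u)$. Call the resulting weights $G,G'$ and their exponents $\beta,\beta'$. By \eqref{eq:Gnorm}, $\|\ph\|_{G_0}=1$ and $\|\ph\|_{G_0'}=|z|^{-1}$. Therefore
\[ \|\psi_{N,t}\|_{G_t}\|\psi_{N,t}\|_{G_t'}\le e\,|z|^{-N}\exp\Big(-\frac N2\int_0^t\im(\mu_s-\wt\mu_s)\,ds\Big)=e\,\big|e^{N\Lambda_t(A)}\big| . \]
Decompose one-particle vectors as $f=\alpha u_t+f_\perp$ and $g=\alpha'\wt v_t+g_\perp$, with $f_\perp\perp v_t$ and $g_\perp\perp\wt u_t$. The conditions at time $t$ in \eqref{eq:bvp} make the mixed terms vanish, so
\[ \langle g,Af\rangle=\overline{\alpha'}\alpha+\langle g_\perp,Af_\perp\rangle . \]
Since $\|A\|\le e^{r_t}\le e^{(\beta_t+\beta_t')/2}$, \eqref{eq:Gnorm} gives $|\langle g,Af\rangle|\le\|g\|_{G_t'}\|f\|_{G_t}$. In other words $(G_t')^{-1/2}AG_t^{-1/2}$ is a contraction, and so is its $N$-th tensor power. Thus
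\[ |\langle\psi_{N,t},A^{\otimes N}\psi_{N,t}\rangle|\le e\,\big|e^{N\Lambda_t(A)}\big| . \]

{\it Step 3: conclusion.} The function $A\mapsto e^{-N\Lambda_t(A)}\langle\psi_{N,t},A^{\otimes N}\psi_{N,t}\rangle-1$ is holomorphic on the ball $\tn{A-1}<\eps_t$. It is bounded by $e+1<4$, and it vanishes at $A=1$. By the Schwarz lemma on complex lines through $1$, its modulus is at most $4\tn{A-1}/\eps_t$. This proves \eqref{eq:gen} on the ball of radius $\eps_t/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cramer}]
We follow Cram\'er's tilting argument. Constants may now depend on $t$ and $O$, and $\PP,\E$ refer to $\psi_{N,t}$. Let $\Sigma=\sum_jO_c^{(j)}$. By Theorem \ref{thm:gen} and Cauchy's estimate, in a disc around the origin that is independent of $N$,
\begin{equation}\label{eq:logmgf} \E e^{\lambda\Sigma}=e^{N\Lambda(\lambda)+R_N(\lambda)},\qquad R_N(0)=0,\qquad |R_N'(\lambda)|\le C . \end{equation}
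In particular $\Lambda$ is real on the real axis. For fixed $s$, we get
\[ \E e^{is\cO_t}=\exp\big(is\sqrt N\Lambda'(0)-s^2\Lambda''(0)/2+o(1)\big). \]
Comparing with Theorem \ref{thm:BE}(i), we find $\Lambda'(0)=0$ and $\Lambda''(0)=\sigma_t^2>0$. So the equation $\Lambda'(\lambda)=a$ has an analytic solution $\lambda(a)$ for small $a$, and $I_t$ is analytic.

Let $a=x/\sqrt N\in[0,a_0]$, $\lambda=\lambda(a)\ge0$ and $\sigma_\lambda^2=\Lambda''(\lambda)$. Let $\wt\PP$ be the law with density $e^{\lambda\Sigma}/\E e^{\lambda\Sigma}$, and put $Y=(\Sigma-Na)/\sqrt N$. By \eqref{eq:logmgf}, for $|s|\le c\sqrt N$,
\[ \Big|\log\wt\E e^{isY}+\frac{\sigma_\lambda^2s^2}2\Big|\le C\,\frac{|s|+|s|^3}{\sqrt N}\le1+\frac{\sigma_\lambda^2s^2}4 . \]
Hence $|\wt\E e^{isY}-e^{-\sigma_\lambda^2s^2/2}|\le CN^{-1/2}(|s|+|s|^3)e^{-\sigma_\lambda^2s^2/4}$. Esseen's smoothing inequality \cite[Chapter V]{Pe} gives
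\begin{equation}\label{eq:tilted} \sup_y|\wt\PP(Y\le y)-\Phi(y/\sigma_\lambda)|\le C/\sqrt N, \end{equation}
uniformly in $a\in[0,a_0]$. Now
\[ \PP(\cO_t>x)=e^{-NI_t(a)+R_N(\lambda)}\,\wt\E\big[e^{-\lambda\sqrt NY}\mathbf 1(Y>0)\big]. \]
The function $y\mapsto e^{-\lambda\sqrt Ny}\mathbf 1(y>0)$ has total variation at most $2$. By \eqref{eq:tilted}, the last expectation is therefore within $C/\sqrt N$ of $\mathfrak m(\lambda\sigma_\lambda\sqrt N)$, where $\mathfrak m(y)=e^{y^2/2}(1-\Phi(y))$. For $y\ge0$ one has $\mathfrak m(y)\ge c/(1+y)$ and $y|\mathfrak m'(y)|\le\mathfrak m(y)$. Also $|R_N(\lambda)|\le Ca$ and $|\lambda\sigma_\lambda\sqrt N-x/\sigma_t|\le Cax$. Altogether,
\[ \Big|\frac{e^{NI_t(a)}\,\PP(\cO_t>x)}{\mathfrak m(x/\sigma_t)}-1\Big|\le C\Big(a+\frac{1+x}{\sqrt N}\Big). \]
After decreasing $a_0$ and choosing $N_0$ large, this is \eqref{eq:cramer}. Taking logarithms at $x=a\sqrt N$ gives the last assertion.
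\end{proof}

\end{document}
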